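# Radiation and Drag in Medium-modified Jets: an Exact, Trigger-independent Soft Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of in-medium showers suggest that the nuclear suppression factor $R_{AA}$ cannot tell induced radiation from drag, whereas the momentum distribution inside a jet can, unless selection cuts hide the difference. In this paper, I treat analytically a shower in which both mechanisms act together, using the leading-logarithmic quark and gluon kernels of the Landau–Pomeranchuk–Migdal (LPM) regime. The path-integrated fragmentation function with drag follows exactly from a drag-free one by a shift of the square root of the energy. I prove that the soft spectrum approaches an explicit hump whose shape is independent of the jet energy, the path length and any trigger on hard partons. This shape determines the quark and gluon drag coefficients in units of the radiation strength. In contrast, for the standard simplified gluon kernel, $R_{AA}$ of every mixture of the two mechanisms is reproduced at all momenta by pure drag.

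## 1. Introduction

The suppression of high-$P_T$ hadrons in heavy-ion collisions shows that fast partons lose energy, but says little about how. Renk [1] illustrated this with the Monte Carlo shower YaJEM. Induced radiation and a drag force could be tuned to nearly the same $R_{AA}$, while only radiation enhanced the soft end of the longitudinal distribution $dN/d\xi$. That comparison was numerical and took the mechanisms one at a time. It also came with the warning that jet-finding cuts can hide the effect (see also [2]). Both difficulties persist. A recent simulation describes the LHC jet $R_{AA}$ with collisions alone [3], and dedicated observables are needed to reduce selection bias [4, 5].

Analytic control exists for radiation alone. Blaizot, Iancu and Mehtar-Tani solved the cascade of BDMPS-Z splittings [6] for a simplified gluon kernel and found a turbulent soft spectrum [7]. Mehtar-Tani and Schlichting obtained the stationary spectrum and its universal quark-to-gluon ratio for the full kernels [8]. Iancu and Wu added drag and diffusion, analytically by feeding the output of a drag-free cascade into a Fokker–Planck equation, and otherwise numerically [9]. More complete kinetic equations have been solved numerically [10] and cast as a parton shower [11]. I know of no exact solution in which LPM splitting and drag act together. The closest analogues are electromagnetic showers with ionization loss, where splitting rates are independent of energy [12], and fragmentation with mass loss for power-law kernels [13].

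In this paper, I solve the combined problem in terms of the drag-free one. I first show that the ambiguity of $R_{AA}$ can be exact, and then compute the fragmentation function. The main result, Eq. (14), gives the soft spectrum of triggered jets for any ratio of the two mechanisms, with a bound on the error. The tools are borrowed from probability theory: Lamperti's time change, tagged fragments, exponential functionals and their time reversal [14, 15], and Doeblin coupling.

## 2. Shower evolution with radiation and drag

Let $a,b\in\{g,q\}$, where $q$ sums over quarks and antiquarks. Distance $\ell$ in the medium is measured by
$$dt=\frac{\alpha_s}{\pi}\sqrt{\hat q/C_R}\;d\ell ,$$
so that $t^2$ is an energy. The jet leaves the medium at $t=L$. A parton $a$ of energy $\omega$ splits into two and produces a daughter $b$ with fraction $z=1-\bar z$ at the rate $K_{ab}(z)\,dz/\sqrt\omega$, where [8]

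$$
\begin{aligned}
K_{gg}&=C_A^{3/2}\frac{(1-z\bar z)^{5/2}}{(z\bar z)^{3/2}},\qquad
K_{gq}=\frac{N_f}{2}(z^2+\bar z^2)\sqrt{\frac{C_F-C_Az\bar z}{z\bar z}},\\
K_{qg}(z)&=K_{qq}(\bar z)=\frac{C_F}{2}\,\frac{1+\bar z^2}{z}\sqrt{\frac{C_A\bar z+C_Fz^2}{z\bar z}} .
\end{aligned}\tag{1}
$$

As in the DRAG scenario of [1], every parton also loses energy continuously, $d\omega/dt=-\kappa_a(t)$, and disappears at $\omega=0$. Thus $\kappa_a$ is the ratio of the drag force to the radiation strength. With a source $S_b$, the mean spectrum $n_b=dN_b/d\omega$ obeys

$$
\partial_tn_b=\frac1{\sqrt\omega}\sum_a\int_0^1dz\left[\frac{K_{ab}(z)}{\sqrt z}\,n_a\!\left(\frac\omega z\right)-zK_{ba}(z)\,n_b(\omega)\right]+\kappa_b\,\partial_\omega n_b+S_b .\tag{2}
$$

The general results use only three properties of the kernels. They are continuous and positive, they obey $K_{ab}\le C(z\bar z)^{-3/2}$, and $r_{ab}=\int zK_{ab}\,dz$ is finite for $a\ne b$. The results also hold for a single species, in particular for the *simplified kernel* $K=(z\bar z)^{-3/2}$ of [7].

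Define the turbulent abundances $w_b$ of [8] and the transposed kernels by

$$
w_g+w_q=1,\qquad w_gr_{gq}=w_qr_{qg},\qquad \hat K_{ba}=\frac{w_a}{w_b}K_{ab}.\tag{3}
$$

Then $\int z\hat K_{ba}\,dz=r_{ba}$ for $a\neq b$. Substituting $n_b=w_b\,\omega^{-3/2}u_b$ and $S_b=w_b\,\omega^{-3/2}\sigma_b$ gives

$$
\partial_tu_b=\frac1{\sqrt\omega}\sum_a\int dz\,z\hat K_{ba}(z)\left[u_a\!\left(\frac\omega z\right)-u_b(\omega)\right]+\kappa_b\,\partial_\omega u_b-\frac{3\kappa_b}{2\omega}u_b+\sigma_b .\tag{4}
$$

The first two terms generate a Markov process $(X_s,J_s)$ that traces an observed parton back through its ancestors, with $s=L-t$. This *backward line* starts at $(\omega,b)$ and gains energy at the rate $\kappa_J(L-s)$. It jumps from $(X,J)$ to $(X/z,a)$ at the rate $z\hat K_{Ja}(z)\,dz/\sqrt X$. The Feynman–Kac formula gives

$$
u_b(\omega,L)=\mathbb E\left[M_L\,u_{J_L}(X_L,0)+\int_0^Lds\,M_s\,\sigma_{J_s}(X_s,L-s)\right],\qquad
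M_s=e^{-\frac32\int_0^s ds'\,\kappa_J/X}.\tag{5}
$$

Now use the clock $d\theta=ds/(2\sqrt X)$. Jumps then occur at the rate $2z\hat K_{Ja}\,dz$, which involves neither the energy nor the drag. Let $Z_\theta$ be the product of the factors $\sqrt z$ of all jumps up to $\theta$. The quantity $Z\sqrt X$ is continuous at jumps, and $d\sqrt X/d\theta=\kappa_J$ between them. Since also $d\ln M/d\theta=-3\kappa_J/\sqrt X$, one finds

$$
\sqrt X=\frac{\sqrt\omega+A_\theta}{Z_\theta},\qquad
M=\left(1+\frac{A_\theta}{\sqrt\omega}\right)^{-3},\qquad
A_\theta=\int_0^\theta d\theta'\,\kappa_J\,Z_{\theta'} .\tag{6}
$$

The drag has thus been integrated explicitly along each drag-free history $(Z,J)$.

In terms of the energy gain $y=X\bar z/z$, the jump rate per unit $s$ is

$$
(z\bar z)^{3/2}\hat K_{Ja}(z)\,\frac{dy}{y^{3/2}}\ \le\ C\,\frac{dy}{y^{3/2}} .\tag{7}
$$

As usual, the shower is defined by cutting off small $z$ and $\bar z$ and then removing the cutoff. With a cutoff, Eq. (5) is the expansion of Eq. (4) in the number of splittings. By Eq. (7) the jumps are summable, so the line converges when the cutoff is removed.

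## 3. Energy loss as an exact description of $R_{AA}$

The energy loss picture is normally an approximation to shower evolution. For the simplified kernel it is exact.

**Result 1.** *Take the simplified kernel, any drag $\kappa(t)\ge0$, any geometry and an initial spectrum $\propto p^{-\nu}$ with $\nu>2$. There is a probability distribution $P$ on $[0,\infty)$, independent of $p$, such that the partonic suppression factor at every $p$ is*

$$
R_{AA}(p)=\int P(d\Delta E)\left(1+\frac{\Delta E}{p}\right)^{-\nu}.\tag{8}
$$

For this kernel the rate (7) equals $dy/y^{3/2}$, so the law of the path $X_s-p$ does not depend on $p$. Let $D=X_L-p$. Let $\chi(y)$ be the indicator of those values of $X_s-p$ that are traversed by drift rather than by jumps. Equation (5) gives $R_{AA}=\mathbb E[M_L(p/X_L)^{\nu-3/2}]$, that is,

$$
R_{AA}=p^\nu\,\mathbb E\left[\frac{f(p)\,\tilde f(p)}{(p+D)^{\nu-2}}\right],\qquad
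f=\frac1p\exp\left[-\int_0^D\frac{\chi(y)\,dy}{p+y}\right],\qquad
\tilde f=\sqrt{\frac f{p+D}} .\tag{9}
$$

The next step is the argument behind the Markov–Krein correspondence [16]. Because $0\le\chi\le1$, for $\operatorname{Im}p>0$ the phases of $f$ and $\tilde f$ lie between $-\arg p$ and $-\arg(p+D)$. Both functions therefore have negative imaginary part there. Both are analytic off $[-D,0]$ and behave as $1/p$ at infinity. By the Herglotz representation, each equals $\int\mu(dy)/(p+y)$ for a probability measure $\mu$ on $[0,D]$.

Feynman parameters with exponents $(1,1,\nu-2)$ combine the three denominators into $(p+\Delta E)^{-\nu}$ with a positive normalized weight. Averaging over lines and over the geometry proves Eq. (8).

Equation (8) is also the suppression factor of pure drag, with $P$ read as a path-length distribution, in general unbounded. Without independent knowledge of the geometry, even the full momentum dependence of $R_{AA}$ cannot establish that radiation is present.

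## 4. The fragmentation function in the presence of drag

Return to general kernels and take constant $\kappa_g,\kappa_q>0$. Let $n_{ab}(\omega,t|E)$ be the spectrum of species $b$ produced by one parton $a$ of energy $E$, and define
$$G_{ab}(\omega|E)=\int_0^\infty dt\,n_{ab}(\omega,t|E).$$

**Result 2.** *Let $\hat n_{ba}(\omega,v|E)$ solve Eq. (2) in the time $v$, without drag and with kernels $\hat K_{ba}/\kappa_b$, starting from one parton $b$ of energy $E$. Then*

$$
G_{ab}(\omega|E)=\frac{w_b}{w_a\kappa_a}\int_0^\infty dv\;\hat n_{ba}\!\left(\Big(\sqrt\omega+\frac v{2\sqrt E}\Big)^2,\,v\,\Big|\,E\right).\tag{10}
$$

*For one species, with drag-free solution $n^0$, this reads*

$$
G(\omega|E)=\int_0^\infty dt\;n^0\!\left(\Big(\sqrt\omega+\frac{\kappa t}{2\sqrt E}\Big)^2,\,t\,\Big|\,E\right).\tag{11}
$$

To derive this, note that $G$ is the stationary solution for the source $S_b=\delta_{ab}\,\delta(\omega-E)$. Delta functions are understood as integrated against a test function of $E$. Equations (5) and (6) give

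$$
G_{ab}=\frac{w_b}{w_a}\,\mathbb E\int_0^\infty d\theta\;Z_\theta^{-2}\,\delta\big(\sqrt\omega+A_\theta-\sqrt E\,Z_\theta\big)\,\mathbf 1_{J_\theta=a}.\tag{12}
$$

Now read the same history forwards, with energy $\hat X=EZ_\theta^2$ and time $v=2\sqrt E\,A_\theta$. Then $dv=2\kappa_J\sqrt{\hat X}\,d\theta$. Per unit $v$, the energy jumps to $z\hat X$ at the rate $z\hat K_{Ja}\,dz/(\kappa_J\sqrt{\hat X})$.

This is the process followed by a tagged unit of energy in the drag-free shower $\hat n$. Its probability density is $\hat X\hat n_{ba}/E$. Using $Z^{-2}=E/\hat X$ and
$$d\theta\;\delta\big(\sqrt\omega+A_\theta-\sqrt{\hat X}\big)=\frac{dv}{\kappa_a}\,\delta\Big(\hat X-\big(\sqrt\omega+\tfrac{v}{2\sqrt E}\big)^2\Big)$$
in Eq. (12) gives Eq. (10).

As a check, without splitting Eq. (11) gives $G=1/\kappa$ for $\omega<E$, as it must. For the simplified kernel it is a single integral of the elementary solution [7]
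$$n^0=t\,E^{3/2}[\omega(E-\omega)]^{-3/2}\,e^{-\pi t^2/(E-\omega)}.$$

No parton survives beyond $t=E/\min_a\kappa_a$. Hence $G$, divided by the thickness, is the vertex-averaged fragmentation function of any slab at least that thick. The semigroup property also gives $\int dt\,t^kn=k!\,G^{k+1}$, where the power denotes composition in energy and species. Any path-length density that is polynomial on this interval is therefore reduced to quadratures.

## 5. The soft spectrum of triggered jets

Consider now an evolving medium at fixed $L$. From here on, $\kappa_b=\kappa_b(L)>0$ are the values at the exit and $\kappa=\max_b\kappa_b$. I assume $\kappa_b(t)\ge0$ and, for some $\lambda$,
$$|\kappa_b(t)-\kappa_b|\le\lambda\kappa_b\,(L-t)/L .$$
Define, using the exit values,

$$
I=\int_0^\infty d\theta\,\kappa_{J_\theta}Z_\theta ,\tag{13}
$$

and let $\langle\cdot\rangle_b$ be the average with $J_0=b$. By Section 4, $2\sqrt E\,I$ is the time at which a tagged unit of energy reaches $\omega=0$ in the drag-free shower $\hat n$. Its distribution depends only on the kernels and on $\kappa_g,\kappa_q$.

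The jet starts from $n_0$ partons of total energy $E$, for instance the products of a vacuum shower. A trigger is any weight $W\in[0,1]$ that depends only on the initial state, the geometry and the partons above some energy $\Lambda$. Sharp cuts are allowed.

At each splitting, let the harder daughter continue its parent's line and the softer one start a new line. Call a line *primary* if it is an initial one or starts above $\Lambda$. Each new primary line is a branch point in the tree of partons above $\Lambda$, and the ends of that tree carry disjoint energies of at least $\Lambda$. There are therefore at most $B=n_0+E/\Lambda$ primary lines. Let $n_b^W$ be the $W$-weighted mean spectrum of all other partons at the exit.

**Result 3.** *There are constants $\alpha>0$ and $C$, depending only on the kernels and $\lambda$, and a number $F_W\ge0$ independent of $\omega$ and $b$, such that*

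$$
\left|\,n_b^W(\omega)-F_W\,w_b\left\langle\frac1{(\sqrt\omega+I)^3}\right\rangle_b\right|\le\frac{C\,BL}{\omega^{3/2}}\;\varepsilon^\alpha,\qquad
\varepsilon=\frac{\omega+\kappa^2}{L^2}.\tag{14}
$$

The proof has four steps. Below, $C$ and $c$ denote positive constants of the stated kind, and $\kappa_b(t)$ is continued as a constant for $t<0$.

*Step 1: the trigger changes only the source.* Every non-primary parton belongs to a unique subshower, started below $\Lambda$ by an emission from a primary line. Given its starting time, energy and species, this subshower is independent of $W$. Hence $n^W$ solves Eq. (2) with zero initial data, and its source is the $W$-weighted rate of such emissions.

A line of energy $X$ emits a softer daughter at the rate $X^{-3/2}K_{ab}(\omega/X)\,d\omega\le C\omega^{-3/2}d\omega$, where $\omega<X/2$. Therefore $0\le\sigma_b\le CB$. Nothing else about the trigger will be used.

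*Step 2: estimates for the backward line.* Let $\tau$ be the first time at which $X\ge\delta$, starting from $X\le\delta$. Then

$$
\begin{aligned}
&\text{(a)}\quad X_{s+h}-X_s\le(1+\lambda)\kappa h+h^2\zeta,\qquad \mathbb P(\zeta>y)\le Cy^{-1/2},\\
&\text{(b)}\quad \mathbb E\,\tau\le C\sqrt\delta,\\
&\text{(c)}\quad \mathbb E\,X_\tau^{\beta}\le C\delta^\beta\quad\text{for }0<\beta\le\tfrac14,\\
&\text{(d)}\quad \mathbb E\,Z_\theta\le e^{-c\theta}.
\end{aligned}\tag{15}
$$

For (a), Eq. (7) shows that the jumps are dominated by a one-sided stable process of index $1/2$.

For (b), apply Dynkin's formula to $\min(X,2\delta)^{1/2}$. While $X<\delta$, its mean growth rate is at least $\sum_a\int_{1/2}^1z\hat K_{Ja}(z^{-1/2}-1)\,dz\ge c$.

For (c), Eq. (7) and (b) give $\mathbb P(X_\tau>\delta+y)\le Cy^{-1/2}\,\mathbb E\tau\le C\sqrt{\delta/y}$.

For (d), the mean relative decay rate of $Z$ is $2\sum_a\int z\hat K_{Ja}(1-\sqrt z)\,dz\ge c$.

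*Step 3: loss of memory.* For $s\le L$, let $V(y,a,s)$ be the mean of $\int_s^Lds'\,\sigma_{J}(X_{s'},L-s')$ for a line that is at $(y,a)$ at time $s$. Set $F_W=V(\kappa^2,g,0)$. I claim that for some $\beta\in(0,\frac14]$

$$
|V(y,a,s)-F_W|\le CBL\left(\frac{y+\kappa^2+s^2}{L^2}\right)^\beta .\tag{16}
$$

Take two lines at the same time $s$ and put $U=X+X'+\kappa^2+s^2$. The dynamics is invariant when energies are divided by $U$ and both times and drags by $\sqrt U$, so let $U=1$ for the moment. By (a) and (b) there are constants $c_1$ and $c_2\ge1$ with the following property. With probability at least $1/2$, a given line has $1\le X\le c_2$ throughout the window $[s+c_1,s+c_1+1]$.

From any such state, of either species, the line jumps to a gluon of energy $y\in[2c_2,3c_2]$ with rate density at least $c$. This holds because $z$ then lies in a compact subset of $(0,1)$. For both lines, the law of the time, energy and species at first passage above $c_2$ therefore dominates one and the same measure, of mass $p_0>0$.

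The lines can thus be coupled so that, with probability at least $p_0$, they have merged after a stage of duration $(c_1+1)\sqrt U$. Repeat such stages until they merge.

Over one stage, $U$ grows by a factor $\rho\ge1$, and (a) gives $\mathbb E\rho^{1/4}\le C$. By Jensen's inequality one can choose $\beta$ with $\mathbb E\rho^\beta\le1+p_0$. Then
$$\mathbb E[\rho^\beta;\ \text{not merged}]\le\mathbb E\rho^\beta-p_0\le1,$$
so $U^\beta\mathbf 1_{\text{not merged}}$ is a supermartingale from stage to stage.

If the lines are still apart at time $s'$, the current stage began with $(c_1+2)\sqrt U>s'$. By the maximal inequality, this has probability at most $C(U_0/s'^2)^\beta$, where $U_0$ is the initial value. Integrating over $s'\le L$ shows that the two values of $V$ differ by at most $CBL(U_0/L^2)^\beta$.

Finally, run the line that defines $F_W$ up to time $s$. It collects at most $CBs$ on the way, and $\mathbb EX_s^\beta\le C(\kappa^2+s^2)^\beta$ by (a). Comparing it with a line at $(y,a)$ proves Eq. (16).

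*Step 4: separating the two ends of the line.* For $\varepsilon\ge1$, Eq. (14) is immediate because $u_b$ and $F_W$ are at most $CBL$. Otherwise choose $\delta=\sqrt\varepsilon\,L^2$. Then $\mathbb E\tau/L$ and $\kappa/\sqrt\delta$ are both at most $C\varepsilon^{1/4}$.

Let a star denote values at time $\tau$. Put $I'=\kappa\int_{\theta_*}^\infty d\theta\,Z_\theta/Z_*$, so that $\mathbb EI'\le C\kappa$ by (d). Write $m(A)=(1+A/\sqrt\omega)^{-3}$, and let $I_*$ be the integral (13) stopped at $\theta_*$.

Equation (6) gives $Z_*/(\sqrt\omega+A_*)\le\delta^{-1/2}$. The assumption on the drag gives $|A_*-I_*|\le\lambda\min(1,\tau/L)\,I_*$. Using $|m'(A)|\le3/(\sqrt\omega+A)$, one obtains

$$
\sup_{s\ge\tau}|M_\tau-M_s|\le\frac{CI'}{\sqrt\delta},\qquad
|M_\tau-m(I_*)|\le\frac{6\lambda\tau}L,\qquad
|m(I_*)-m(I)|\le\frac{CI'}{\sqrt\delta}.\tag{17}
$$

For the middle bound, integrate $dA/A$ if $\lambda\tau/L\le\frac12$; otherwise it is trivial. All three right-hand sides have mean at most $C\varepsilon^{1/4}$.

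In Eq. (5), drop the times before $\tau$, replace $M_s$ by $M_\tau$, and use the strong Markov property. This gives
$$u_b(\omega,L)=\mathbb E\big[M_\tau V(X_\tau,J_\tau,\tau);\ \tau\le L\big]+O(BL\varepsilon^{1/4}).$$
By Eq. (16), (b) and (c), replacing $V$ by $F_W$ costs $O(BL\varepsilon^{\beta/2})$. Dropping the condition $\tau\le L$ and replacing $M_\tau$ by $m(I)$ costs $O(BL\varepsilon^{1/4})$. This proves Eq. (14) with $\alpha=\beta/2$. ∎

The amplitude does not vanish together with the error. Suppose $\sigma_g\ge\sigma_0$ in a fixed range of small $\omega$ and small $L-t$. This holds if a hard parton can survive and the trigger keeps a fixed fraction of the events in which it emits a soft gluon late.

Apply the jump estimate of Step 3 with a small fixed $U$. With probability bounded below, the backward line enters that range as a gluon and stays there for a time $\sqrt U$. Hence $F_W$ remains bounded away from zero as $\kappa\to0$.

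Smooth triggers may also depend on soft partons. Suppose that removing partons of total energy $y$ changes $W$ by at most $y/E_r$, as for a jet energy cut with finite resolution. For each observed parton, evaluate $W$ without that parton's own subshower. Step 1 applies to this weight, which differs from $W$ by at most $\Lambda/E_r$.

The untriggered spectrum obeys $u_b\le Cn_0L$, by Step 1 with $\Lambda=E$. The error in Eq. (14) therefore gains a term $Cn_0L\,\omega^{-3/2}\Lambda/E_r$. Now $\Lambda$ is free, and $\Lambda=E\varepsilon^{\alpha/2}$, for the largest $\varepsilon$ of interest, makes both terms small.

With $\xi=-\ln\omega+\text{const}$, the limiting spectrum is

$$
\frac{dN_b}{d\xi}=F_W\,w_b\left\langle\frac{\omega}{(\sqrt\omega+I)^3}\right\rangle_b .\tag{18}
$$

Without drag, $I=0$ and this is the turbulent rise $e^{\xi/2}$ of [7, 8]. With drag, each value of $I$ contributes a hump with its maximum at $\omega=4I^2$. Jet energy, initial species, path length and trigger enter only through $F_W$. The shape survives averaging over all paths with the same exit values $\kappa_b$. It is a function of the absolute energy $\omega$, not of the fraction of a biased jet energy.

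The moments of $I$ obey a recursion of the type known for exponential functionals [15] and for stopping lengths [17]. Define
$$\Phi_{ba}(s)=\int dz\,z\Big[\delta_{ba}\sum_{a'}\hat K_{ba'}(z)-z^s\hat K_{ba}(z)\Big].$$
Then $\langle Z_\theta^k\mathbf 1_{J_\theta=a}\rangle_b=(e^{-2\theta\Phi(k/2)})_{ba}$. Averaging the identity
$$I^k=k\int_0^\infty d\theta\,\kappa_JZ_\theta\Big(\int_\theta^\infty d\theta'\,\kappa_JZ_{\theta'}\Big)^{k-1}$$
with the Markov property gives

$$
\sum_a\Phi_{ba}(k/2)\,\langle I^k\rangle_a=\frac k2\,\kappa_b\,\langle I^{k-1}\rangle_b .\tag{19}
$$

The matrices $\Phi(k/2)^{-1}$ are uniformly bounded. Hence $\langle I^k\rangle\le(C\kappa)^kk!$, and the moments fix the distribution. Above the maximum, the limiting spectrum is

$$
n_b=\frac{F_Ww_b}{\omega^{3/2}}\left[1-\frac{3\langle I\rangle_b}{\sqrt\omega}+\frac{6\langle I^2\rangle_b}{\omega}-\dots\right].\tag{20}
$$

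By Taylor's theorem, successive partial sums bound it alternately from above and below. The first correction already determines both drag coefficients:

$$
\kappa_b=2\sum_a\Phi_{ba}(1/2)\,\langle I\rangle_a .\tag{21}
$$

For one species, the shape even determines an unknown kernel. Equations (19) and (20) give $\Phi(k/2)/\kappa$ for every $k$. Their successive differences are the moments in $\sqrt z$ of the finite measure $zK(1-\sqrt z)\,dz/\kappa$ on $(0,1)$. These moments fix $K(z)/\kappa$ uniquely.

For the simplified kernel, the energy fraction left in the drag-free shower is $e^{-\pi t^2/E}$ [7]. Thus $\mathbb P(I>x)=e^{-x^2/\omega_d}$ with $\omega_d=\kappa^2/4\pi$. Setting $\eta=\sqrt{\omega/\omega_d}$, one has $dN/d\xi\propto\eta^2H(\eta)$, where

$$
H(\eta)=\int_0^\infty\frac{2x\,e^{-x^2}dx}{(\eta+x)^3}
=\frac1\eta-2\sqrt\pi-2\eta+2\sqrt\pi\,\eta^2+(6\eta-4\eta^3)\,\mathcal G(\eta).\tag{22}
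$$

Here $\mathcal G(\eta)=\int_0^\infty dx\,e^{-x^2}/(\eta+x)$ is the Goodwin–Staton integral. The second form follows from $H=-(\eta\mathcal G)''$ and $\mathcal G'=\sqrt\pi-1/\eta-2\eta\mathcal G$.

This hump rises as $e^{\xi/2}$ and falls as $e^{-\xi/2}$. Its flank is long: at $\omega=100\,\omega_d$, the bounds from Eq. (20) still place it between 20% and 27% below the turbulent spectrum.

Several caveats apply. The results concern partons, integrated over angle, in the model of Eq. (2). Its radiation is that of the LPM regime, not the virtuality prescription of YaJEM. It omits energy diffusion, recoil, thermal occupation factors and hadronization.

At weak coupling $\omega_d$ is of the order of the temperature. The omitted effects then matter near the maximum, and a drag extracted from the flank would be an effective one. I have also not evaluated $C$ and $\alpha$. Equation (14) proves convergence at a power rate, but gives no numerical error for a particular collision system.

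## 6. Summary

I have solved the in-medium shower with simultaneous LPM radiation and drag in terms of a drag-free shower, for quarks and gluons with unequal drag coefficients. The solution rests on the fact that, along the ancestry of a parton, the square root of the energy obeys a linear equation. The path-integrated fragmentation function is then a shifted drag-free one.

This sharpens both parts of the observation in [1]. For the simplified kernel, the ambiguity of $R_{AA}$ is exact at all momenta. For the full kernels, the soft part of $dN/d\xi$ approaches a computable shape that measures the ratio of drag to radiation when both are present. Selection on hard partons changes the height of this spectrum but not its limiting shape.
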